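\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bO}{{\mathbb O}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\cox}{\mathsf h}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
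\newcommand{\Res}{\operatorname{Res}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}

\title[Polynomial tau-functions for all affine Lie algebras]{Polynomial tau-functions of the Kac--Wakimoto and the Drinfeld--Sokolov hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every affine Lie algebra, including the exceptional and the twisted ones, and every conjugacy class of the Weyl group, we express all polynomial tau-functions of the Kac--Wakimoto hierarchy of the basic module as zero modes of explicit generating functions. The parameters are free, each tau-function occurs once, and the number of variables is minimal. We deduce a formula of determinant type for all polynomial tau-functions of the Drinfeld--Sokolov hierarchy of any simple Lie algebra. We also show that, contrary to an expectation of Cafasso, du Crest de Villeneuve and Yang, exponentials of nilpotent loops do not in general produce all of them.
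\end{abstract}

\maketitle

\section{Introduction}

Schur polynomials solve the KP hierarchy \cite{Sato}, and Schur $Q$-polynomials solve the BKP hierarchy \cite{You}. The complete lists of polynomial tau-functions of these hierarchies, and of the $s$-component KP hierarchy, were found by Kac and van de Leur \cite{KL-KP}, \cite{KL-BKP}, \cite{KL-sKP}. Kac, Rozhkovskaya and van de Leur \cite{KRL} then proved that all these polynomials are zero modes of generating functions of determinant or Pfaffian type. They also treated the reductions of the $s$-component KP hierarchy, which correspond to the conjugacy classes of the Weyl group of $\mathfrak{sl}_n$. Later papers cover the CKP hierarchy with its $n$-reductions \cite{KL-CKP} and the $n$-reduced BKP hierarchy \cite{KL-SK}; see also \cite{HO}, \cite{Ro}. All of this work rests on free fermions and concerns the classical types.

Kac and Wakimoto \cite{KW} attached a bilinear hierarchy to each vertex operator construction of a representation of an affine Lie algebra. In the principal case their hierarchies are closely related to those of Drinfeld and Sokolov \cite{DS}, \cite{HM}, \cite{Wu}. The problem of finding all polynomial tau-functions in this generality goes back to \cite{KW}, and it is recorded as open by Cafasso, du Crest de Villeneuve and Yang \cite[Section 4]{CDY}. These authors construct tau-functions from nilpotent loops $X$, and they state the expectation that, up to shifts of the times, all polynomial tau-functions arise in this way.

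In this paper we solve the problem for the basic module of an arbitrary affine Lie algebra. Theorem \ref{thmKW} extends the zero-mode theorem of \cite{KRL} to all types and all conjugacy classes. It labels the polynomial tau-functions, up to scalars, bijectively by a lattice vector $\lambda$ and a point of an explicit vector space. It also determines the least possible number of variables in the generating function: this is the least number of roots with sum $\lambda$. Theorem \ref{thmDS} gives a formula of determinant type for all polynomial tau-functions of the Drinfeld--Sokolov hierarchy of any simple Lie algebra, simply laced or not. Its proof shows that a formal tau-function which is independent of just one of the times $t_{1+k\cox}$, where $\cox$ is the Coxeter number, is a polynomial times the exponential of a linear form. Finally, Theorem \ref{thmNil} disproves the expectation of \cite{CDY} for $E_6$, $E_7$, $E_8$, $F_4$ and all classical algebras of rank at least $7$.

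Our main tool is a substitute for the fermionic field, namely the current of a loop in the minimal nilpotent orbit. The tensor square of this current commutes with the Casimir operator, so its leading coefficient acts as a Darboux transformation. This extends the soliton construction of \cite{KW} and the commutation lemmas of \cite{KRL}. As in \cite{KL-KP} and \cite{KRL}, completeness comes from the Bruhat decomposition \cite{PK}.

Section \ref{Sec2} collects known facts on affine Lie algebras. The Kac--Wakimoto hierarchies are treated in Section \ref{Sec3}, the Drinfeld--Sokolov hierarchies in Section \ref{Sec4}, and nilpotent loops in Section \ref{Sec5}.

\section{Affine Lie algebras and vertex operators: overview}\label{Sec2}

\subsection{Twisted loop algebras}
Let $\g$ be a simple complex Lie algebra of rank $r$, with simply connected group $G$, Cartan subalgebra $\h$, root system $\Delta$ and root vectors $E_\alpha$. We normalize the invariant form so that long roots have square length $2$; in the simply laced case all roots are called long. Let $\bO\subset\g$ be the closure of the $G$-orbit of a long root vector.

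Let $\sigma$ be an automorphism of $\g$ with $\sigma\h=\h$ and $\sigma^m=1$. Every automorphism of $\Delta$, and in particular every element of the Weyl group, is induced by such a $\sigma$. Put $\zeta=e^{2\pi i/m}$ and $\g_j=\{x\mid\sigma x=\zeta^{-j}x\}$. Let $\pi_j=\frac1m\sum_{k=0}^{m-1}\zeta^{jk}\sigma^k$ be the projection to $\g_j$, and let $\h_j=\pi_j\h$. Consider
\[
\hg=\bigoplus_{j\in\bZ}\g_ju^j\oplus\bC K\oplus\bC d,\qquad
[xu^i,yu^j]=[x,y]u^{i+j}+\frac im\,\delta_{i,-j}(x|y)K,\qquad d=u\frac{d}{du}.
\]
This is an affine Lie algebra, and all of them occur \cite[Chapter 8]{Kac}. Its invariant form is given by $(xu^i|yu^j)=\delta_{i,-j}(x|y)$ and $(K|d)=m$.

Fix a Cartan subalgebra $\fa\supset\h_0$ of $\g_0$, and identify $\fa$ with $\fa^*$. The real roots of $\hg$ are the pairs $(\nu,j)$, where $\nu$ is a non-zero weight of $\fa$ in $\g_j$. Choose positive roots for $\g_0$, and let $\n_+$ be spanned by their root vectors and by all $\g_ju^j$ with $j>0$. The centralizer of $\fa$ in $\g$ is a Cartan subalgebra of $\g$ \cite[Lemma 8.1]{Kac}. Let $\Phi\subset\fa\setminus\{0\}$ be the set of restrictions to $\fa$ of its long roots. For each $\beta\in\Phi$ fix a corresponding long root vector $y_\beta\in\bO$. Put $M=\bZ\Phi$, and for $\lambda\in M$ put
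\[
\ell(\lambda)=\min\{l\mid \lambda=\beta_1+\dots+\beta_l,\ \beta_j\in\Phi\}.
\]

\subsection{The basic module}
Let $V$ be the basic $\hg$-module, with highest weight $\Lambda$ and highest weight vector $v$, normalized by $dv=0$. Then $K=1$ on $V$. We write $\bar\mu$ for the restriction of a weight $\mu$ to $\fa$. For a weight $\mu$ of $V$ and a root $\gamma=(\nu,j)$ one has
\begin{equation}\label{norm}
|\mu|^2=|\bar\mu|^2+\frac2m\,\mu(d),\qquad (\gamma|\mu)=(\nu|\bar\mu)+\frac jm .
\end{equation}
All weights satisfy $|\mu|^2\le|\Lambda|^2$. Equality holds exactly for the \emph{extremal} weights, that is, for the Weyl group conjugates of $\Lambda$, and these have multiplicity one \cite[Proposition 11.4]{Kac}.

For $x\in\g$ put $x_{(j)}=(\pi_jx)u^j\in\hg$, and define the current
\[
Y(x,u)=\sum_{j\in\bZ}x_{(j)}u^{-j}\colon\ V\to V((u)).
\]
We extend $Y$ linearly over $\bC((u))$ in its first argument. For $C=C(u)\in\bigoplus_j\g_ju^j$ the defining relations give
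\begin{equation}\label{comm}
[C,Y(x,u)]=Y([C(u),x],u)+\frac um\,(C'(u)|x).
\end{equation}
The subalgebra $\n_+$ acts locally nilpotently on $V$. For $C\in\n_+$, iteration of \eqref{comm} yields
\begin{equation}\label{conj}
e^CY(x,u)e^{-C}=Y(e^{\ad C(u)}x,u)+\frac um\bigl(C'(u)\,\big|\,\phi(\ad C(u))x\bigr),\qquad \phi(z)=\frac{e^z-1}{z}.
\end{equation}

\subsection{The boson Fock space}\label{secFock}
Let $\g$ be simply laced. Then $V$ is a twisted module over the lattice vertex algebra of the root lattice, and it has the following form \cite{Le}, \cite{KP}, \cite[Section 4.2]{BK}. Introduce vector variables $t_j\in\h_j$, $j\ge1$, and put $\xi(u)=\sum_{j\ge1}t_ju^j$. Then $V=\bC[t]\otimes V^{\circ}$, where $V^\circ\ni v$ is the subspace killed by all $x_{(j)}$ with $x\in\h$, $j>0$. For $x\in\h$ and $j>0$, the operator $x_{(j)}$ is the derivative with respect to $t_j$ in the direction $\pi_jx$, and $x_{(-j)}$ is multiplication by $\frac jm(x|t_j)$. For $\alpha\in\Delta$,
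\begin{equation}\label{vo}
Y(E_\alpha,u)=U_\alpha\,u^{m\alpha_{(0)}+m|\pi_0\alpha|^2/2}\,e^{(\alpha|\xi(u))}\exp\Bigl(-\sum_{j\ge1}\frac mj\,\alpha_{(j)}u^{-j}\Bigr).
\end{equation}
Here the $U_\alpha$ are invertible operators on $V^\circ$, defined for all $\alpha$ in the root lattice, such that $U_0=1$, $[x_{(0)},U_\alpha]=(\pi_0x|\alpha)U_\alpha$ for $x\in\h$, and
\[
U_\alpha U_\beta=\varepsilon(\alpha,\beta)\,m^{(\alpha|\beta)}\prod_{k=1}^{m-1}(1-\zeta^k)^{-(\sigma^k\alpha|\beta)}\,U_{\alpha+\beta},
\]
where $\varepsilon$ is the usual sign cocycle. Normal ordering of $Y(E_\alpha,u)Y(E_\beta,w)$ produces the factor
\begin{equation}\label{ope}
\prod_{k=0}^{m-1}(u-\zeta^kw)^{(\sigma^k\alpha|\beta)},\qquad |u|>|w|.
\end{equation}
For example, if $\sigma|_\h$ is a Coxeter element, then $V^\circ=\bC v$ and the $U_\alpha$ are constants.

\begin{remark}\label{fold}
If $\g$ is not simply laced, it is the fixed subalgebra of a diagram automorphism of a simply laced algebra $\tilde\g$. The invariant forms agree, long root vectors of $\g$ are root vectors of $\tilde\g$, the highest roots coincide, and simple roots restrict to simple roots. In this case $\sigma$ is inner. We can write $\sigma=\exp(-\frac{2\pi i}{m}\ad x)$, with $x\in\fa$ such that conjugation by $u^x$ identifies $\hg$, together with $\n_+$, with the untwisted affine algebra \cite[Section 8.5]{Kac}. Extend $\sigma$ to $\tilde\g$ by the same formula, enlarging $m$ if necessary. Then $V$ is the submodule generated by the highest weight vector of the basic module attached to $(\tilde\g,\sigma)$. Thus $V$ lies in a Fock space of the above form, with $v\in V^\circ$. In this case $\h$, $\Delta$ and $t$ in the explicit formulas of Section \ref{Sec3} refer to $\tilde\g$.
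\end{remark}

\section{Polynomial tau-functions of the Kac--Wakimoto hierarchies}\label{Sec3}

\subsection{The bilinear identity}
Let $\{x_a\}$ and $\{x^a\}$ be dual bases of $\g$. The operator
\[
\Omega=\sum_a\sum_{j\in\bZ}(x_a)_{(j)}\otimes(x^a)_{(-j)}+\frac1m(d\otimes1+1\otimes d)
\]
on $V\otimes V$ commutes with the diagonal action of $\hg$. The \emph{Kac--Wakimoto hierarchy} \cite{KW} is the equation
\begin{equation}\label{KWeq}
\Omega(\tau\otimes\tau)=|\Lambda|^2\,\tau\otimes\tau .
\end{equation}
Its non-zero solutions in $V$, rather than in a completion of $V$, are called \emph{polynomial tau-functions}. The vector $v$ is one of them. We use the following known description of the solutions.

\begin{proposition}[\cite{PK}; see also {\cite[Chapters VI, VII]{Ku}}]\label{PK}
The polynomial tau-functions form the cone over the orbit of $v$ under the Kac--Moody group. Each of them is uniquely of the form $e^Cf$, where $f\neq0$ is a vector of an extremal weight $\mu$, and $C$ lies in the span of the root vectors of the positive real roots $\gamma$ with $(\gamma|\mu)<0$. Each of them is also obtained from an extremal vector by applying a product of exponentials of negative real root vectors.
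\end{proposition}

Call a pair $A\in\g[u,u^{-1}]$, $B\in\bC[u,u^{-1}]$ \emph{admissible} if $A(z)\in\bO$ for all $z\in\bC^\times$. No compatibility with $\sigma$ is required. To an admissible pair we attach the field
\[
F(u)=B(u)+Y(A(u),u).
\]

\begin{lemma}\label{key}
The operator $\Omega$ commutes with $F(u)\otimes F(u)$.
\end{lemma}

\begin{proof}
The operator $\Omega$ commutes with $Y^\Delta(x,u)=Y(x,u)\otimes1+1\otimes Y(x,u)$. For a symmetric tensor $s=\sum x_i\otimes x_i'$ with coefficients in $\bC[u,u^{-1}]$, put $Y_2(s)=\sum Y(x_i,u)\otimes Y(x_i',u)$. Let $\mathcal S$ be the $\bC[u,u^{-1}]$-module of those $s$ for which $Y_2(s)$ commutes with $\Omega$. Since
\[
F\otimes F=B^2+B\,Y^\Delta(A,u)+Y_2(A\otimes A),
\]
it suffices to prove that $A\otimes A\in\mathcal S$.

Let $\alpha$ be a long root and $p(u,w)=\prod_{k=1}^{m-1}(u-\zeta^kw)^2$. For $\beta=\alpha$ the exponents in \eqref{ope} are at least $-2$, and the one with $k=0$ equals $2$. Hence $p(u,w)Y(E_\alpha,u)Y(E_\alpha,w)$ maps $V$ to $V[[u,w]][u^{-1},w^{-1}]$ and vanishes at $w=u$. We may therefore put $w=u$ in $p(u,w)Y^\Delta(E_\alpha,u)Y^\Delta(E_\alpha,w)$, and we get $2p(u,u)Y_2(E_\alpha\otimes E_\alpha)$. Since $p(u,u)=m^2u^{2m-2}$, this shows that $E_\alpha\otimes E_\alpha\in\mathcal S$.

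Let $x\in\g_j$ and $s\in\mathcal S$. By \eqref{comm} and the symmetry of $s$, the commutator of the diagonal action of $xu^j$ with $Y_2(s)$ equals $u^jY_2(x\cdot s)+Y^\Delta(y,u)$ for some $y\in\g[u,u^{-1}]$. Hence $x\cdot s\in\mathcal S$, so $\mathcal S$ is a $\g$-module. It follows that $\mathcal S$ contains $y\otimes y$ for all $y\in\bO$. The coefficients of $A\otimes A$ lie in the span of these tensors, because all its values do.
\end{proof}

The \emph{leading coefficient} of a non-zero series in $V((u_l))\cdots((u_1))$ is the coefficient of $u_1^{n_1}\cdots u_l^{n_l}$ for the lexicographically smallest $(n_1,\dots,n_l)$ that occurs.

\begin{corollary}\label{darboux}
Let $\tau$ be a polynomial tau-function, and let $F_1,\dots,F_l$ be attached to admissible pairs. If $F_l(u_l)\cdots F_1(u_1)\tau\ne0$, then its leading coefficient is a polynomial tau-function.
\end{corollary}

\begin{proof}
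By Lemma \ref{key} the whole series satisfies \eqref{KWeq}. The leading coefficient of its tensor square is the tensor square of its leading coefficient.
\end{proof}

For $\lambda\in M$ put $N(\lambda)=\frac m2\bigl(|\bar\Lambda+\lambda|^2-|\bar\Lambda|^2\bigr)$.

\begin{lemma}\label{extremal}
The map $\mu\mapsto\bar\mu-\bar\Lambda$ is a bijection from the set of extremal weights to $M$. Let $v_\lambda$ be an extremal vector corresponding to $\lambda\in M$. Then for each $\beta\in\Phi$ there is $c\neq0$ such that
\[
Y(y_\beta,u)\,v_\lambda=c\,u^{N(\lambda+\beta)-N(\lambda)}\,v_{\lambda+\beta}+\text{higher powers of $u$}.
\]
\end{lemma}

\begin{proof}
If $\g$ is simply laced, all roots of $\hg$ restrict to $\Phi\cup\{0\}$. Otherwise $\hg$ is untwisted, and the extremal weights are obtained from $\Lambda$ by translations, which are products of reflections in long real roots \cite[Section 6.5]{Kac}. In both cases $\lambda=\bar\mu-\bar\Lambda\in M$ for every extremal $\mu$. By \eqref{norm} we have $\mu(d)=-N(\lambda)$, so the map is injective.

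Suppose that $v_\lambda$ exists, with weight $\mu$. There are arbitrarily negative $j$ with $(y_\beta)_{(j)}\ne0$. This element is a root vector for $\gamma=(\beta,j)$, and $(\gamma|\mu)<0$ for $j\ll0$, so it does not kill $v_\lambda$. Hence $Y(y_\beta,u)v_\lambda\ne0$. Its leading coefficient is a weight vector, and it is a tau-function by Corollary \ref{darboux}. In Proposition \ref{PK} the vector $f$ is one of the weight components of $e^Cf$, so this leading coefficient is extremal. Its $\fa$-weight is $\bar\Lambda+\lambda+\beta$, and its $d$-eigenvalue determines the power of $u$. Since $v_0=v$ and $\Phi=-\Phi$, induction on $\ell(\lambda)$ gives surjectivity.
\end{proof}

By \eqref{norm}, the parameter space in Proposition \ref{PK} for $f=v_\lambda$ is
\begin{equation}\label{nlambda}
\n_\lambda=\operatorname{span}\{\,xu^j\in\n_+\mid x\in\g_j\text{ has $\fa$-weight }\nu,\ \ j+m(\nu|\bar\Lambda+\lambda)<0\,\}.
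\end{equation}
It is finite-dimensional. All $\nu$ occurring here satisfy $(\nu|\bar\Lambda+\lambda)<0$, so $\ad C(u)$ is nilpotent on $\g[u]$ for every $C\in\n_\lambda$.

\subsection{Generating function for polynomial tau-functions}
Given admissible pairs $(A_1,B_1),\dots,(A_l,B_l)$, define
\begin{equation}\label{T}
T(u_1,\dots,u_l)=F_l(u_l)\cdots F_1(u_1)\,v .
\end{equation}
Its \emph{zero mode} is the coefficient of $u_1^0\cdots u_l^0$. Rational functions will be expanded in the region $|u_l|>\dots>|u_1|$.

Let $\varpi\in\h_0$ be the $\h_0$-weight of $v$. (In the situation of Remark \ref{fold}, formula \eqref{Texpl} below is to be summed over the weight components of $v$.) Write $A_j=A_j^0+\sum_{\alpha\in\Delta}A_j^\alpha E_\alpha$ with $A_j^0\in\h[u,u^{-1}]$. For $a=(\alpha_1,\dots,\alpha_l)\in(\Delta\cup\{0\})^l$ put $J=\{j\mid\alpha_j=0\}$ and
\[
\Gamma^a=\prod_{i<j}\prod_{k=0}^{m-1}(u_j-\zeta^ku_i)^{(\sigma^k\alpha_j|\alpha_i)}\ \prod_{j\notin J}A_j^{\alpha_j}(u_j)\,u_j^{m(\pi_0\alpha_j|\varpi+\alpha_j/2)}\,e^{(\alpha_j|\xi(u_j))}.
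\]
For $i<j$ in $J$, and for $j\in J$, put respectively
\begin{align*}
L_{\{i,j\}}&=\frac1{m^2}\sum_{k=0}^{m-1}\frac{\zeta^ku_iu_j\,\bigl(\sigma^kA_j^0(u_j)\big|A_i^0(u_i)\bigr)}{(u_j-\zeta^ku_i)^2},\\
L_{\{j\}}&=B_j(u_j)+\Bigl(A^0_j(u_j)\Big|\varpi+\frac{u_j}m\xi'(u_j)\Bigr)+\frac1m\sum_{i\notin J}\sum_{k=0}^{m-1}\frac{u_j\,\bigl(\sigma^kA_j^0(u_j)\big|\alpha_i\bigr)}{u_j-\zeta^ku_i}.
\end{align*}
Let $H^a=\sum\prod_SL_S$, where the sum runs over all partitions of $J$ into blocks $S$ of size $1$ or $2$.

Now let $\lambda=\beta_1+\dots+\beta_l$ with $\beta_j\in\Phi$, and let $C\in\n_\lambda$. Put
\[
n_j=N(\beta_1+\dots+\beta_j)-N(\beta_1+\dots+\beta_{j-1})
\]
and consider the pairs
\begin{equation}\label{AB}
A_j(u)=u^{-n_j}e^{\ad C(u)}y_{\beta_j},\qquad
B_j(u)=\frac1m\,u^{1-n_j}\bigl(C'(u)\,\big|\,\phi(\ad C(u))y_{\beta_j}\bigr).
\end{equation}
They are admissible, since $\ad C(u)$ is nilpotent. Denote the zero mode of the resulting series \eqref{T} by $\tau_{\lambda,C}$.

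\begin{theorem}\label{thmKW}
Let $\g$ and $\sigma$ be arbitrary.
\begin{enumerate}[label=\alph*)]
\item For any admissible pairs,
\begin{equation}\label{Texpl}
T(u_1,\dots,u_l)=\sum_{a\in(\Delta\cup\{0\})^l}\Gamma^a\,H^a\;U_{\alpha_l}\cdots U_{\alpha_1}v .
\end{equation}
\item For any admissible pairs with $T\ne0$, the leading coefficient of $T$ is a polynomial tau-function.
\item For the pairs \eqref{AB} the leading coefficient is the zero mode $\tau_{\lambda,C}$. Up to a non-zero factor it equals $e^Cv_\lambda$; in particular it does not depend on the decomposition of $\lambda$.
\item Every polynomial tau-function is a multiple of $\tau_{\lambda,C}$ for exactly one pair $\lambda\in M$, $C\in\n_\lambda$.
\item The least $l$ for which $\tau_{\lambda,C}$ is a coefficient of a series \eqref{T} is $\ell(\lambda)$. For $l<\ell(\lambda)$ it is not even a linear combination of coefficients of such series, whether the pairs are admissible or not.
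\end{enumerate}
\end{theorem}

\begin{proof}
a) Expand each field as $F_j=\bigl(B_j+Y(A_j^0,u_j)\bigr)+\sum_\alpha A_j^\alpha Y(E_\alpha,u_j)$. The terms of the product are indexed by $a$. By \eqref{vo} and \eqref{ope}, the factors with $j\notin J$, applied to $v$, give $\Gamma^aU_{\alpha_l}\cdots U_{\alpha_1}v$.

For $x\in\h$ write $Y(x,u)=x^-(u)+x^+(u)$, where
\[
x^+(u)=\sum_{n\ge0}x_{(n)}u^{-n},\qquad x^-(u)=\frac um\,(x|\xi'(u)).
\]
Move each $x^+$ to the right, where it acts on $v$ by $(x|\varpi)$, and each $x^-$ to the left. For $x,x'\in\h$, formula \eqref{comm} gives
\begin{align*}
[x^+(u),Y(E_\alpha,w)]&=\sum_{n\ge0}(\pi_nx|\alpha)(w/u)^n\;Y(E_\alpha,w),\\
[Y(E_\alpha,w),x^-(u)]&=-\sum_{n>0}(\pi_{-n}x|\alpha)(u/w)^n\;Y(E_\alpha,w),\\
[x^+(u),x'^-(w)]&=\sum_{n>0}\frac nm(\pi_nx|x')(w/u)^n .
\end{align*}
The first two scalar series are the two expansions of $\frac1m\sum_k(\sigma^kx|\alpha)\,u/(u-\zeta^kw)$. The third equals $\frac1{m^2}\sum_k(\sigma^kx|x')\,\zeta^kuw/(u-\zeta^kw)^2$. All these contractions are scalars, so by Wick's theorem the factors with $j\in J$ contribute $H^a$.

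b) This is Corollary \ref{darboux} for $\tau=v$.

c) By \eqref{conj} we have $F_j(u)=u^{-n_j}e^CY(y_{\beta_j},u)e^{-C}$. Since $e^{-C}v=v$,
\begin{equation}\label{TC}
T=u_1^{-n_1}\cdots u_l^{-n_l}\;e^C\,Y(y_{\beta_l},u_l)\cdots Y(y_{\beta_1},u_1)\,v .
\end{equation}
Now apply Lemma \ref{extremal} $l$ times.

d) This follows from c), Proposition \ref{PK} and Lemma \ref{extremal}.

e) By c), $\ell(\lambda)$ variables suffice. Let $V_{\le l}$ be the span of the vectors $X_1\cdots X_kv$ with $X_i\in\hg$ and $k\le l$. It contains all coefficients of all series \eqref{T} in $l$ variables. It is stable under $\n_+$, because $\n_+v=0$. So if $\tau_{\lambda,C}\in V_{\le l}$, then $v_\lambda\in e^{-C}V_{\le l}=V_{\le l}$. Hence $\lambda$ is a sum of at most $l$ non-zero weights of $\fa$ in $\g$. If $\g$ is simply laced, these weights lie in $\Phi$, and $\ell(\lambda)\le l$.

Otherwise we must check that short roots do not help. They lie in the convex hull $P$ of $\Phi$, so $\lambda\in M\cap lP$. The root system $\Phi$ is of type $A_1^r$, $A_2$ or $D_r$. For $A_1^r$ the inequality $\ell(\lambda)\le l$ is clear. In the other two cases the standard coordinates of $\lambda$ satisfy
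\begin{equation}\label{poly}
\textstyle\sum_i|\lambda_i|\le2l,\qquad\max_i|\lambda_i|\le l .
\end{equation}
If $\lambda\ne0$, we can subtract a root so that \eqref{poly} holds with $l-1$ in place of $l$. For $A_2$, subtract $\epsilon_i-\epsilon_j$ with $\lambda_i>0>\lambda_j$. For $D_r$, decrease the two largest $|\lambda_i|$ by one; the third largest is already less than $l$. If only one coordinate is non-zero, then it is even, so $l\ge2$, and we subtract any root that decreases its absolute value. By induction $\ell(\lambda)\le l$.
\end{proof}

\subsection{Remarks and corollaries}
\begin{enumerate}[label=\alph*)]
\item For $\g=\mathfrak{sl}_n$ and $\sigma$ inducing a permutation with $s$ cycles, one obtains the reductions of the $s$-component KP hierarchy studied in \cite[Section 6]{KRL}. The reductions of the BKP hierarchy correspond to twisted algebras; see \cite{KL-rev}. In these cases Theorem \ref{thmKW} is a different presentation of the known polynomials. It uses currents instead of fermions, much as the Giambelli form in \cite{KL-CKP} replaces the Jacobi--Trudi form. Part e) refers to generating functions built from currents.

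\item An element of $\bigoplus_{j>0}\h_ju^j$ acts on $V$ as a constant vector field in $t$. So the passage from $\tau_{\lambda,0}$ to $\tau_{\lambda,C}$ is a non-abelian version of the shifts of arguments of Schur polynomials in \cite{KL-KP} and \cite{KRL}.

\item If $\Phi$ is of type $A_r$ or $D_r$, the argument after \eqref{poly} gives $\ell(\lambda)=\max(\frac12\sum|\lambda_i|,\max|\lambda_i|)$. The function $\ell$ is determined for all root systems in \cite{Ch}. For finite-dimensional modules, the filtration degree of extremal vectors is studied in \cite{CF}.
\end{enumerate}

\section{Polynomial tau-functions of the Drinfeld--Sokolov hierarchies}\label{Sec4}

For simply laced and for twisted affine algebras, the Drinfeld--Sokolov tau-functions are those of the principal Kac--Wakimoto hierarchy \cite[Theorem 4.12]{Wu}, so Theorem \ref{thmKW} applies. Here we treat all untwisted algebras uniformly. In types $B$, $C$, $F$, $G$ the times do not exhaust the Fock space, and it has to be proved that a polynomial tau-function comes from a vector of $V$.

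\subsection{Formal tau-functions}
From now on $\sigma=1$ and $m=1$. Thus $\fa=\h$, $\bar\Lambda=0$, $\g[u]v=0$, $\Phi$ is the set of long roots, $y_\beta=E_\beta$, and $N(\lambda)=|\lambda|^2/2$. Let $\theta$ be the highest root, and let $e_0=uE_{-\theta}$, $e_1,\dots,e_r$ be the Chevalley generators. We use the principal gradation, in which $\deg e_i=1$ and $\deg u=\cox$.

Put $e=e_1+\dots+e_r$ and $p_1=e+uE_{-\theta}$, and let $\s=\bigoplus_n\s_n$ be the centralizer of $p_1$ in $\g[u,u^{-1}]$. We recall some facts from \cite{Ko} and \cite[Chapter 14]{Kac}. The element $e$ is regular nilpotent, and $x_0=e+E_{-\theta}$ is regular semisimple. The subalgebra $\s$ is abelian and $\s_0=0$. The bracket of $\hg$ defines a non-degenerate pairing $\s_n\times\s_{-n}\to\bC K$. The space $\s_+=\bigoplus_{n>0}\s_n$ is a free $\bC[u]$-module of rank $r$.

Choose a homogeneous basis $\{p_j\}$ of $\s_+$, defined over $\bQ$ and indexed by the degrees with multiplicity, such that $p_{j+\cox}=up_j$. In this section and the next we put $\xi=\sum_jt_jp_j$, with scalar times $t_j$ of degree $j$.

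Let $\overline V$ and $\overline\n_-$ be the completions of $V$ and of the negative nilpotent subalgebra in the principal gradation. We grade $V$ by depth, so that $v$ has degree $0$. For $f\in\overline V$, let $\ev f\in\bC[[t]]$ be the coefficient of $v$ in $e^\xi f$. This map preserves degrees, and
\begin{equation}\label{heis}
\ev{p_jf}=\partial_{t_j}\ev f,\qquad \ev{qf}=[\xi,q]\,\ev f\quad(q\in\s_{-n},\ n>0),
\end{equation}
where $[\xi,q]$ is a linear form in $t$, non-zero if $q\neq0$.

The formal tau-functions of the Drinfeld--Sokolov hierarchy of $\g$ are the series
\[
\tau_X=\ev{e^Xv},\qquad X\in u^{-1}\g[[u^{-1}]].
\]
We take this as the definition. See \cite{HM}, \cite{Wu} for the relation to the Lax equations, and \cite{CW}, \cite{CDY} for the equivalent expression as a power of a Toeplitz determinant with symbol $e^\xi e^X$. Allowing $X\in\overline\n_-$ gives the same vectors $e^Xv$, since $\g v=0$. A polynomial $P(t)$ is called a \emph{polynomial tau-function} if $P(t+c)=a\,\tau_X(t)$ for some $X$, some constants $c_j$ and some $a\ne0$.

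The next lemma is a form of the known principle that a tau-function determines the solution.

\begin{lemma}\label{inj}
\begin{enumerate}[label=\alph*)]
\item If $Z\in\g[u,u^{-1}]$ has degree $-n<0$ and $\ev{Zv}=0$, then $Z\in\g$.
\item If $Z\in\g((u^{-1}))$, $c\in\bC$ and $\ev{e^X(Z+c)v}=0$, then $Z\in\g[u]$.
\item If $\tau_X=\tau_{X'}$, then $X=X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) We use induction on $n$. The loop bracket $[p_1,Z]$ lies in $\g$. For $n=1$ this holds because it has degree $0$. For $n>1$ it follows from the induction hypothesis, since $\ev{[p_1,Z]v}=\partial_{t_1}\ev{Zv}=0$.

The module $\s\cap\g[u]$ is saturated in $\g[u]$ and has rank $r$. So its values at $u=0$ fill the $r$-dimensional centralizer $\g^e$ of $e$. The element $[p_1,Z]\in\g$ is orthogonal to $q(u)$ for every $q\in\s$ and every value of $u$, hence it is orthogonal to $\g^e$. Therefore $[p_1,Z]=[e,Z']$ for some $Z'\in\g$ of degree $-n$. As $[E_{-\theta},Z']=0$, we get $Z-Z'\in\s_{-n}$. Now $0=\ev{(Z-Z')v}=[\xi,Z-Z']$, so $Z=Z'$.

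b) We may assume that $Z\in u^{-1}\g[[u^{-1}]]$. The constant term gives $c=0$. If $Z\ne0$, let $Z_0$ be its homogeneous component of highest degree. Then $e^XZv=Z_0v+\text{deeper terms}$, so $\ev{Z_0v}=0$. This contradicts a).

c) Argue in the same way with the top component $Z_0$ of $X-X'$, using $e^Xv-e^{X'}v=Z_0v+\text{deeper terms}$.
\end{proof}

For $\lambda\in M$ put
\[
D(\lambda)=\frac{\cox}2\,|\lambda|^2-\operatorname{ht}\lambda,
\]
where $\operatorname{ht}\lambda$ is the sum of the coefficients of $\lambda$ in the simple roots. This is the principal degree of $v_\lambda$.

\begin{lemma}\label{monic}
The polynomial $\ev{\tau_{\lambda,C}}$ has degree $D(\lambda)$ and contains the monomial $t_1^{D(\lambda)}$.
\end{lemma}

\begin{proof}
The deepest component of $e^Cv_\lambda$ is $v_\lambda$. Let $k$ be maximal with $f=p_1^kv_\lambda\ne0$. Up to a factor, $f$ is the top coefficient in $z$ of the solution $e^{zp_1}v_\lambda$ of \eqref{KWeq}, so $f$ is a solution. It is homogeneous, hence extremal by Proposition \ref{PK}. The vectors $e_if$ have distinct weights and sum to $p_1f=0$, so they all vanish. Thus $f\in\bC^\times v$ and $k=D(\lambda)$.
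\end{proof}

\subsection{Generating function for polynomial tau-functions}
Fix a faithful finite-dimensional representation of $\g$, and define $\kappa$ by $(x|y)=\kappa\tr(xy)$. For $C\in\n_\lambda$ consider the matrices
\[
\Psi(u)=e^{\xi(u)}e^{C(u)},\qquad
\cK_{ij}=\frac{\Psi(u_i)^{-1}\Psi(u_j)}{u_i-u_j}\quad(i\ne j),\qquad
\cK_{ii}=-\Psi(u_i)^{-1}\Psi'(u_i).
\]
The entries of $\Psi$ are power series in $u$ whose coefficients are polynomials in $t$. For $\lambda=\beta_1+\dots+\beta_l$ with $\beta_j\in\Phi$, put $n_j=1+(\beta_j|\beta_1+\dots+\beta_{j-1})$. These are the numbers used in \eqref{AB}. Let $P_{\lambda,C}(t)$ be the zero mode of
\begin{equation}\label{det}
\prod_{j=1}^lu_j^{1-n_j}\ \sum_{\pi\in S_l}\ \prod_{(j_1\dots j_k)}\Bigl(-\kappa\tr\bigl(E_{\beta_{j_1}}\cK_{j_1j_2}E_{\beta_{j_2}}\cK_{j_2j_3}\cdots E_{\beta_{j_k}}\cK_{j_kj_1}\bigr)\Bigr),
\end{equation}
where the product runs over all cycles of $\pi$, including fixed points.

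\begin{theorem}\label{thmDS}
Let $\g$ be any simple Lie algebra.
\begin{enumerate}[label=\alph*)]
\item For the pairs \eqref{AB}, the series $\ev T$ equals \eqref{det}. In particular $P_{\lambda,C}=\ev{\tau_{\lambda,C}}$, and this polynomial has degree exactly $D(\lambda)$ in $t_1$.
\item If $\tau_X$ does not depend on $t_{1+k\cox}$ for a single $k\ge0$, then $\tau_X$ is the product of some $P_{\lambda,C}$, a constant, and the exponential of a (possibly infinite) linear form in $t$.
\item Each $P_{\lambda,C}$ is a polynomial tau-function of the Drinfeld--Sokolov hierarchy. Every polynomial tau-function is a multiple of $P_{\lambda,C}$ for exactly one pair $\lambda\in M$, $C\in\n_\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) The formula of Frenkel and Zhu \cite[Section 2.3]{FZ} states that, for $x_j\in\g$, the coefficient of $v$ in $Y(x_l,u_l)\cdots Y(x_1,u_1)v$ is
\[
u_1\cdots u_l\sum_{\pi}\prod_{(j_1\dots j_k)}\frac{-\kappa\tr(x_{j_1}\cdots x_{j_k})}{(u_{j_1}-u_{j_2})(u_{j_2}-u_{j_3})\cdots(u_{j_k}-u_{j_1})},
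\]
where $\pi$ runs over the permutations without fixed points. (At level $n/\kappa$, with $\kappa$ replaced by $n$, this is Wick's theorem for $n$ copies of free fermions in the chosen representation. It extends to all levels because both sides are polynomial in the level.)

The operator $e^\xi e^C$ fixes $v$. Applying \eqref{conj} twice, we see that conjugation by this operator transforms $Y(E_\beta,u)$ into
\[
Y(\Psi E_\beta\Psi^{-1},u)+u\,(\Psi^{-1}\Psi'|E_\beta).
\]
Insert this into $e^\xi T$, with $T$ as in \eqref{TC}. The scalar terms give the fixed points of $\pi$ in \eqref{det}, and the Frenkel--Zhu formula gives the other cycles. The degree is given by Lemma \ref{monic}.

b) We have $0=\partial_{t_{1+k\cox}}\tau_X=\ev{u^kp_1\,e^Xv}$. So Lemma \ref{inj} b) shows that
\begin{equation}\label{stat}
e^{-\ad X}p_1\in\g[u,u^{-1}].
\end{equation}

\emph{Step 1: factorization of $e^X$.} For $x\in\g$ of degree $a$, send $xu^n$ to $xz^{a+n\cox}$. This identifies $\g((u^{-1}))$ with the fixed points in $\g((z^{-1}))$ of the automorphism
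\[
\vartheta(xz^n)=e^{2\pi i(a-n)/\cox}xz^n .
\]
It identifies $\overline\n_-$ with the fixed points in $z^{-1}\g[[z^{-1}]]$, and $p_1$ with $zx_0$. The automorphism $\vartheta$ also acts on $G(\bC[[z^{-1}]])$.

Let $\gamma=e^X\in G(\bC[[z^{-1}]])$. By \eqref{stat}, $\eta=\Ad(\gamma^{-1})x_0$ is a polynomial in $z^{-1}$. The orbit of $x_0$ is closed and isomorphic to $G/H$, where $H$ is a maximal torus. So $\eta$ is a morphism from the affine line to $G/H$. Principal $H$-bundles on the line are trivial. Hence there is $\gamma_0\in G(\bC[z^{-1}])$ with $\Ad(\gamma_0^{-1})x_0=\eta$ and $\gamma_0(\infty)=1$. It is unique, since morphisms from the line to $H$ are constant. As $\vartheta$ fixes $zx_0$ and $z\eta$, uniqueness gives $\vartheta(\gamma_0)=\gamma_0$.

Thus $\gamma_0=e^{X_0}$ and $\gamma\gamma_0^{-1}=e^q$, with $X_0,q\in\overline\n_-$ and $[q,p_1]=0$ in the loop algebra. No central terms occur in $\overline\n_-$, so $e^X=e^qe^{X_0}$ also on $\overline V$. By \eqref{heis},
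\[
\tau_X=e^{[\xi,q]}\,\ev f,\qquad f=e^{X_0}v .
\]

\emph{Step 2: $f$ lies in $V$.} Since $\gamma_0^{-1}$ is polynomial in $z^{-1}$, it lowers degrees by a bounded amount. Hence $\Ad(\gamma_0^{-1})(u^n\g[u])\subset\g[u]$ for some $n\geq1$. So $f$ is an eigenvector of $u^n\g[u]$, and it is killed by the derived algebra $u^{2n}\g[u]$. The same is true of the homogeneous components of $f$. With respect to the contravariant form, they are therefore orthogonal to $u^{-2n}\g[u^{-1}]V$.

It suffices to show that this graded subspace has finite codimension in $V$. The quotient is a cyclic module over the finite-dimensional Lie algebra $u^{-1}\g[u^{-1}]/u^{-2n}\g[u^{-1}]$. This algebra has a basis of elements $yu^{-j}$ with $y\in\bO$. They act locally nilpotently, being $G$-conjugate to real root vectors. By the Poincar\'e--Birkhoff--Witt theorem the quotient is finite-dimensional. Hence $f\in V$.

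Finally, $\Omega$ preserves the total degree and commutes with $e^{X_0}\otimes e^{X_0}$, so $f$ satisfies \eqref{KWeq}. By Theorem \ref{thmKW} d), $f$ is a multiple of some $\tau_{\lambda,C}$.

c) Let $f\in V$ be a non-zero solution of \eqref{KWeq}. By Lemma \ref{monic} there are constants $c_j$, almost all zero, with $\ev f(c)\ne0$. The solution $f'=e^{\xi(c)}f$ then has a non-zero coefficient of $v$. By the last statement of Proposition \ref{PK}, $f'=a\,e^Xv$ for some $X$ and $a\neq0$. Thus $\ev f(t+c)=a\tau_X(t)$. By Lemma \ref{inj} c), the polynomial $\ev f$ determines $f'$, and hence $f$. In view of Theorem \ref{thmKW} d), this proves the first claim and the uniqueness.

Conversely, let $P(t+c)=a\tau_X(t)$ be a polynomial. It involves only finitely many times, so b) applies. The exponential factor is then a ratio of two polynomials, so it equals $1$. Hence $P=\ev{e^{-\xi(c)}f}$ for a solution $f\in V$ of \eqref{KWeq}. The vector $e^{-\xi(c)}f$ is again a solution, and we apply Theorem \ref{thmKW} d).
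\end{proof}

\subsection{Remarks and corollaries}
\begin{enumerate}[label=\alph*)]
\item For $\g=\mathfrak{sl}_n$ in the vector representation, $\kappa=1$ and the $E_\beta$ have rank one. Then the sum in \eqref{det} is an ordinary $l\times l$ determinant.

\item If $\lambda=\beta$ is a long root, one variable suffices, and
\[
P_{\beta,0}=\sum_{k\ge0}\frac{(-1)^k}{(k+1)!}\bigl((\ad\xi(0))^k\xi'(0)\,\big|\,E_\beta\bigr),
\]
where $\xi$ and $\xi'$ are evaluated at $u=0$. For $\mathfrak{sl}_2$ this gives $t_1$ and $t_3-t_1^3/3$. For $E_8$ it gives $240$ tau-functions, of degrees $30-\operatorname{ht}\beta$.

\item The degrees in $t_1$ of the polynomial tau-functions are exactly the numbers $D(\lambda)$, $\lambda\in M$. For $\mathfrak{sl}_2$ these are the familiar triangular numbers.

\item It was observed in examples in \cite[Section 4]{CDY} that $\tau_X$ is a polynomial when $\kappa=1/2$ and the Toeplitz determinant $\tau_X^{1/\kappa}$ is a polynomial. This holds in general, for every $\kappa$. Indeed, if a positive integer power of $\tau_X$ is a polynomial, then Theorem \ref{thmDS} b) applies, and the exponential factor must equal $1$.

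\item The proof of Theorem \ref{thmDS} b) is a spectral curve argument in the spirit of \cite{SW} and \cite{BF}, for a rational curve with one unibranch singularity.
\end{enumerate}

\section{Tau-functions of nilpotent loops}\label{Sec5}

The procedure of \cite[Section 4]{CDY} produces the tau-functions $\tau_X$ for which $X$ is a nilpotent matrix in a faithful representation of $\g$. This condition does not depend on the representation. We show that such $X$ are too few.

\subsection{A dimension bound for unipotent loops}
Let $r\ge2$, and regard $G$ as a Chevalley group over $\bQ$. Put $G_1=\{\gamma\in G(\bC[u^{-1}])\mid\gamma(\infty)=1\}$ and $\cL=\g[[u]]$. For $\gamma\in G_1$, let $\bQ(\gamma)\subset\bC$ be the field generated by the coefficients of $\gamma$, and put
\[
n(\gamma)=\dim\cL/(\cL\cap\Ad(\gamma)\cL).
\]
The following bound is a multiplicative analogue of the isotropy of the global nilpotent cone \cite{Gi}; for the symplectic geometry behind it see \cite{KWWY}. We give a direct proof.

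\begin{lemma}\label{iso}
If $\gamma\in G_1$ is unipotent, then $\trdeg_\bQ\bQ(\gamma)\le\frac12n(\gamma)+\dim\g$.
\end{lemma}

\begin{proof}
Let $\partial,\partial'$ be derivations of $\bC$ over $\bQ$, acting on $\bC((u))$ coefficientwise. Note that $\partial f/f\in\bC[[u]]$ for every non-zero $f\in\bC((u))$. For $g,h\in G(\bC((u)))$ put
\[
\psi(g,h)=\Res\,(g^{-1}\partial g\,|\,\partial'h\,h^{-1}),
\]
where $\Res$ is the coefficient of $u^{-1}$. A direct expansion gives
\[
\psi(g,h)+\psi(gh,k)=\psi(g,hk)+\psi(h,k),
\]
so $(g,a)(h,b)=(gh,a+b+\psi(g,h))$ defines a central extension of $G(\bC((u)))$ by $\bC$.

The cocycle $\psi$ vanishes on $G(\bC[[u]])$ and on $G_1$. It vanishes if one of its arguments has rational coefficients. It also vanishes on each Borel subgroup containing the standard torus, since there only the torus components contribute to the pairing, and their logarithmic derivatives are regular.

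\emph{Step 1: the extension splits.} Recall that $G(\bC((u)))$ is presented by the root elements $x_\alpha(f)$, subject to additivity, the commutator relations for non-opposite roots, and the relations $h_\alpha(f)h_\alpha(f')=h_\alpha(ff')$ \cite[Section 6]{St}. Here
\[
w_\alpha(f)=x_\alpha(f)x_{-\alpha}(-1/f)x_\alpha(f),\qquad h_\alpha(f)=w_\alpha(f)w_\alpha(1)^{-1}.
\]
The lifts $(x_\alpha(f),0)$ satisfy the first two kinds of relations, since two non-opposite roots belong to a common Borel subgroup. The values of $\psi$ that arise in the product defining $w_\alpha(f)$ are multiples of $\Res(\partial f\,\partial'f/f^2)=0$. So $w_\alpha(f)$ and $h_\alpha(f)$ lift to $(w_\alpha(f),0)$ and $(h_\alpha(f),0)$, and the last relations hold as well.

Hence there is a function $\chi$, vanishing on all $x_\alpha(f)$ and $h_\alpha(f)$, such that
\[
\chi(gh)=\chi(g)+\chi(h)+\psi(g,h).
\]
It vanishes on the standard Borel subgroup $\mathcal B(\bC((u)))$. It vanishes on $G(\bC[[u]])$, which is generated by root elements \cite[Section 8]{St}. It is additive on $G_1$.

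\emph{Step 2: an orthogonality relation.} By the Jacobson--Morozov theorem, $\gamma$ lies in a Borel subgroup defined over $\bC(u)$. Since $G(\bC(u))=G(\bC[u^{-1}])\mathcal B(\bC(u))$ \cite[Section 8]{St}, we can write $\gamma=k\,b_0k^{-1}$ with $k\in G(\bC[u^{-1}])$ and $b_0\in G_1\cap\mathcal B(\bC(u))$. The element $\gamma_1=k(\infty)^{-1}\gamma\,k(\infty)$ is conjugate to $b_0$ within $G_1$. Hence $\chi(\gamma_1)=\chi(b_0)=0$.

Write $\gamma_1=a\,u^\nu b$, with $a,b\in G(\bC[[u]])$ and $\nu$ a cocharacter, and put $\cL'=\Ad(\gamma_1)\cL$. Then
\begin{equation}\label{tang}
\partial\gamma_1\gamma_1^{-1}=\partial a\,a^{-1}+\Ad(au^\nu)(\partial b\,b^{-1})\in\partial a\,a^{-1}+\cL' ,
\end{equation}
and the same holds for $\partial'$. Therefore, for all $\partial$ and $\partial'$,
\begin{equation}\label{orth}
0=\chi(\gamma_1)=\psi(au^\nu,b)=\Res\,(\partial a\,a^{-1}\,|\,\partial'\gamma_1\gamma_1^{-1}).
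\end{equation}

\emph{Step 3: counting.} The residue pairing puts $\cL/(\cL\cap\cL')$ and $(\cL+\cL')/\cL$ in duality, and both spaces have dimension $n(\gamma)$. Consider the linear maps $\partial\mapsto\partial a\,a^{-1}$ and $\partial\mapsto\partial\gamma_1\gamma_1^{-1}$ into these two spaces. By \eqref{tang}, their kernels are given by the conditions $\gamma_1^{-1}\partial\gamma_1\in\cL$ and $\partial\gamma_1\gamma_1^{-1}\in\cL$ respectively. Both of these elements lie in $u^{-1}\g[u^{-1}]$, so both conditions mean that $\partial\gamma_1=0$.

Hence both images have dimension $\trdeg\bQ(\gamma_1)$. They are orthogonal by \eqref{orth}, so $2\trdeg\bQ(\gamma_1)\le n(\gamma)$. Conjugation by $k(\infty)\in G$ raises the transcendence degree by at most $\dim\g$.
\end{proof}

\subsection{Tau-functions that do not come from nilpotent loops}

\begin{theorem}\label{thmNil}
Let $\g$ be of type $A_r$ $(r\ge7)$, $B_r$ $(r\ge5)$, $C_r$ $(r\ge4)$, $D_r$ $(r\ge6)$, $E_6$, $E_7$, $E_8$ or $F_4$. Then the Drinfeld--Sokolov hierarchy of $\g$ has a polynomial tau-function $P$ such that no shift $P(t+c)$ is a multiple of $\tau_X(t)$ with nilpotent $X\in u^{-1}\g[[u^{-1}]]$.
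\end{theorem}

\begin{proof}
Let $\rho$ be the half-sum of the positive roots. The table gives the coefficients of a suitable simple root in $\rho$ and in $\theta$.
\[
\begin{array}{c|cccccccc}
 &A_r&B_r&C_r&D_r&E_6&E_7&E_8&F_4\\ \hline
\rho&\frac12\lfloor\frac{(r+1)^2}4\rfloor&\frac{r^2}2&\frac{r(r+1)}4&\frac{r(r-1)}4&8&\frac{27}2&29&11\\[2pt]
\theta&1&2&1&1&1&1&2&2
\end{array}
\]
In all listed cases the first number exceeds $r$ times the second. So a large multiple $\lambda\in M$ of the corresponding fundamental coweight satisfies
\begin{equation}\label{big}
(\rho|\lambda)>rk+\dim\g,\qquad\text{where }k=(\theta|\lambda).
\end{equation}
By \eqref{nlambda}, the space $\n_{-\lambda}$ has the basis $E_\alpha u^j$ with $\alpha>0$ and $0\le j<(\alpha|\lambda)$. Its dimension is $2(\rho|\lambda)$. We use the rational forms of $\hg$ and $V$ generated by the Chevalley generators and $v$. Choose $C\in\n_{-\lambda}$ with algebraically independent coordinates, and put $f=e^Cv_{-\lambda}$ and $P=\ev f$.

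Suppose that $P(t+c)=a\tau_X(t)$ with $X$ nilpotent. As in the proof of Theorem \ref{thmDS} c), this means that
\[
f':=e^{\xi(c)}f=a\,e^Xv .
\]
By \eqref{norm} and the inequality $|\mu|^2\le|\Lambda|^2$ for weights, the stabilizer in $\g[u]$ of the line $\bC v_{-\lambda}$ is complementary to $\n_{-\lambda}$, and the ideal $u^k\g[u]$ kills $v_{-\lambda}$. The operators $e^C$ and $e^{\xi(c)}$ normalize $\g[u]$ and this ideal. So the ideal kills $f$ and $f'$, and the stabilizer of $\bC f'$ in $\g[u]$ has codimension $2(\rho|\lambda)$. Since $u^k\s_+$ kills $f$, we may assume that at most $rk$ of the constants $c_j$ are non-zero.

By Lemma \ref{inj} b), the stabilizer of $\bC f'$ in $\g[u]$ consists of the $Z$ with $e^{-\ad X}Z\in\g[u]$. It contains $u^k\g$, so $e^{-\ad X}$ is polynomial in $u^{-1}$. As $X$ is nilpotent, the logarithm is a finite sum, and $X$ is polynomial as well. Thus $\gamma=e^X$ is a unipotent element of $G_1$. The stabilizer is $\g[u]\cap\Ad(\gamma)\g[u]$, whence $n(\gamma)=2(\rho|\lambda)$.

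Let $\mathbb F$ be the field generated by $\bQ(\gamma)$ and the $c_j$. Lemma \ref{iso} and \eqref{big} give
\[
\trdeg_\bQ\mathbb F\le(\rho|\lambda)+\dim\g+rk<2(\rho|\lambda).
\]
Every automorphism of $\bC$ over $\mathbb F$ fixes the line $\bC f=\bC\,e^{-\xi(c)}e^Xv$. By the uniqueness in Theorem \ref{thmKW} d), it fixes $C$. So the $2(\rho|\lambda)$ algebraically independent coordinates of $C$ lie in $\mathbb F$. This is a contradiction.
\end{proof}

\begin{remark}
The count \eqref{big} fails for $G_2$ and for the classical algebras of small rank that are omitted from Theorem \ref{thmNil}. We do not decide the expectation of \cite{CDY} for them. Theorem \ref{thmDS} lists all their polynomial tau-functions in any case.
\end{remark}

\end{document}
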